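# A short proof of the quantitative thick-fiber theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickstein proved that if a closed symplectic manifold $M$ carries a semi-symplectic quasi-state with constant $C$, then every smooth map $F\colon M\to\mathbb R^k$ has a pseudoheavy thick fiber of radius $4Ck^{3/2}\sqrt{pb(F)}$. We give a proof of about one page, directly from the axioms, which also improves the constant by a factor of two. The triangulation and colored partition of unity of the original proof are replaced by sorting $k$ numbers.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic manifold and let $C>0$. Following Dickstein [D], a *semi-symplectic quasi-state with constant $C$* is a functional $\zeta\colon C(M)\to\mathbb R$ such that:

- **(A1)** $\zeta(c)=c$ for every constant $c$.
- **(A2)** $\zeta(G)\le\zeta(H)$ whenever $G\le H$.
- **(A3)** $\zeta(G+H)\le\zeta(G)+\zeta(H)+C\sqrt{\|\{G,H\}\|_\infty}$ for all smooth $G,H$.
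- **(A4)** $\zeta(G)=0$ whenever $G$ has displaceable support.

A closed set $X\subseteq M$ is *pseudoheavy* if every open neighborhood of $X$ contains the support of a continuous function $w$ with $\zeta(w)>0$. This notion is due to Kawasaki and Orita [KO]. A closed set containing a pseudoheavy set is pseudoheavy. A displaceable closed set has a displaceable neighborhood, so pseudoheavy sets are non-displaceable by (A4).

For a smooth map $F=(F_1,\dots,F_k)\colon M\to\mathbb R^k$, put
$$pb(F)=\max_{i,l}\|\{F_i,F_l\}\|_\infty .$$
We write $|\cdot|$ for the Euclidean norm and $\overline B_y(r)$ for the closed Euclidean ball, with $\overline B_y(0)=\{y\}$.

**Theorem 1.** *Let $\zeta$ be a semi-symplectic quasi-state with constant $C$. For every $k\ge1$ and every smooth $F\colon M\to\mathbb R^k$, there is $y_0\in F(M)$ such that $F^{-1}\big(\overline B_{y_0}(R)\big)$ is pseudoheavy, and hence non-displaceable, where*
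$$R=2C(k-1)\sqrt{k}\,\sqrt{pb(F)} .$$

**Previous results.** When $pb(F)=0$, Entov and Polterovich [EP] proved that $F$ has a non-displaceable fiber, on any closed symplectic manifold. Kawasaki and Orita [KO] obtained a fiber that is pseudoheavy for a given partial symplectic quasi-state.

For general $F$, the best known result is Dickstein's theorem [D, Theorem 1.10]. It is the statement above with the radius $4Ck^{3/2}\sqrt{pb(F)}$. That radius is at least $2R$, so Theorem 1 implies his theorem in full. To my knowledge, the proof in [D, §2.4] is the only earlier one. Zhang [Z, Theorem G] independently proved a contact analogue, in which the radius also depends on the size of $F$ and involves a $(2k+2)$-th root of the brackets.

**What is new.** The main contribution is the proof in Section 2, which uses only (A1)–(A3) and calculus. We sort the distances from $F_1,\dots,F_k$ to an arithmetic progression. By pigeonhole, one of the gaps between consecutive sorted values has positive $\zeta$-value. While that gap stays open, none of the $F_i$ can move far.

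Section 3 compares this proof with the original. Section 4 is a separate complement: for the genuine quasi-states of Floer theory, the growth rate $k^{3/2}$ can be lowered to $\sqrt k\log k$.

## 2. Proof of Theorem 1

Call a function on $\mathbb R^k$ *short* if it is $1$-Lipschitz for the norm $\max_i|y_i|$. Maxima and minima of short functions are short. Mollification averages translates, so every short function is a uniform limit of smooth short functions. A smooth short function $u$ satisfies $\sum_i|\partial_iu|\le1$. Hence, for smooth short $u$ and $v$, the chain rule gives
$$|\{u\circ F,\,v\circ F\}|=\Big|\sum_{i,l}\partial_iu(F)\,\partial_lv(F)\,\{F_i,F_l\}\Big|\le pb(F). \tag{1}$$

Put $\kappa=C\sqrt{pb(F)}$ and fix any $a>(k-1)\kappa$. Steps 1–3 prove the following.

> $(*)$ There is $w\in C^\infty(M)$ such that $\zeta(w)>0$ and $F(\operatorname{supp}w)$ lies in a cube of side $2a$.

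**Step 1: Sort.** For $y\in\mathbb R^k$, let $d_i(y)=\operatorname{dist}(y_i,2a\mathbb Z)\in[0,a]$. Arrange these $k$ numbers in increasing order and append the two endpoints:
$$0=s_0\le s_1(y)\le\dots\le s_k(y)\le s_{k+1}=a .$$
Each $s_j$ is short, since $s_j=\min_{|I|=j}\max_{i\in I}d_i$ for $1\le j\le k$.

*For $0\le j\le k$, every connected component $V$ of the open set $\{s_j<s_{j+1}\}$ lies in a cube of side $2a$.*

Indeed, fix $i$. The value $d_i$ never lies strictly between $s_j$ and $s_{j+1}$. By connectedness, either $d_i\le s_j<a$ throughout $V$, or $d_i\ge s_{j+1}>0$ throughout $V$. In the first case $y_i$ avoids the odd multiples of $a$, and in the second it avoids the even multiples. Either way, $y_i$ stays in an interval of length $2a$.

**Step 2: Pigeonhole.** Define $\varepsilon>0$ by $a-(k+2)\varepsilon=(k-1)\kappa$. Mollifying $s_j-(j+\frac12)\varepsilon$ gives smooth short functions $t_0,\dots,t_{k+1}$, with $t_0$ and $t_{k+1}$ constant, such that
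$$s_j-(j+1)\varepsilon<t_j<s_j-j\varepsilon .$$
Put $G_j=t_j\circ F$ and $g_j=G_{j+1}-G_j$. Then
$$g_j<(s_{j+1}-s_j)\circ F\qquad\text{and}\qquad G_{k+1}-G_0>(k-1)\kappa. \tag{2}$$

Since $\{G_j,g_j\}=\{G_j,G_{j+1}\}$, axiom (A3) and inequality (1) give
$$\zeta(G_{j+1})-\zeta(G_j)\le\zeta(g_j)+\kappa\qquad(0\le j\le k).$$
For $j=0$ and $j=k$ the term $\kappa$ can be omitted, because $G_0$ and $G_{k+1}$ are constant. Summing over $j$ and using (A1) and (2), we get
$$\sum_{j=0}^k\zeta(g_j)\ \ge\ G_{k+1}-G_0-(k-1)\kappa\ >\ 0 .$$
Fix $j$ with $\zeta(g_j)>0$.

**Step 3: Choose a component.** By (2), $F$ maps the compact set $K=\{g_j\ge0\}$ into $\{s_j<s_{j+1}\}$. So $K$ is covered by finitely many disjoint open sets $U_m=F^{-1}(V_m)$, where the $V_m$ are components from Step 1.

Each $K\cap U_m$ is compact. Choose a smooth $b_m\ge0$ that is supported in $U_m$ and equals $a$ on $K\cap U_m$. Since $g_j<a$ on $K$ and $g_j<0$ elsewhere, we have $g_j\le\sum_m b_m$. The $b_m$ have disjoint supports and therefore Poisson commute. Thus (A2) and (A3) give
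$$0<\zeta(g_j)\le\zeta\Big(\sum_m b_m\Big)\le\sum_m\zeta(b_m).$$
Some $b_m$ has $\zeta(b_m)>0$, and $F(\operatorname{supp}b_m)\subseteq V_m$. This proves $(*)$.

**Step 4: Pass to the limit.** Apply $(*)$ with $a_n=(k-1)\kappa+1/n$ to obtain functions $w_n$. They are nonzero because $\zeta(0)=0$, so we can pick $p_n\in F(\operatorname{supp}w_n)$. After passing to a subsequence, $p_n\to y_0\in F(M)$. On $\operatorname{supp}w_n$ we have
$$|F-y_0|\le 2a_n\sqrt k+|p_n-y_0|,$$
and the right side tends to $R$. By compactness, any open neighborhood of $\{|F-y_0|\le R\}$ contains $\{|F-y_0|\le R+\eta\}$ for some $\eta>0$. It therefore contains $\operatorname{supp}w_n$ for large $n$. Hence $F^{-1}\big(\overline B_{y_0}(R)\big)$ is pseudoheavy. $\qquad\blacksquare$

## 3. Comparison with the original proof

The proof in [D, §2.4] passes through nine auxiliary statements, numbered 2.5–2.13. Two changes remove most of that work.

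**The partial sums are written down directly.** In [D] one first builds hat functions on the Freudenthal–Kuhn triangulation and describes them by a special norm. One then colors the vertices modulo $k+1$ and proves that hats of the same color do not overlap. Finally one sums over cyclic intervals of colors and bounds the derivatives simplex by simplex.

Only the partial sums need a derivative bound. Here their role is played by the sorted values $s_j$, for which the bound is immediate. The individual pieces need not be constructed, since they are connected components and so are automatically disjoint. Step 1 thus replaces Definition 2.4, Lemma 2.5 and Claims 2.6–2.7 of [D].

**Smoothing decreases every gap.** The shifts by multiples of $\varepsilon$ in Step 2 give the first inequality in (2). As a result, $\zeta$ is evaluated only on smooth functions, and no limit is taken inside $\zeta$. We do not need the translation invariance or continuity of $\zeta$, its subadditivity on continuous functions with disjoint positivity sets, or the approximation lemma behind that subadditivity. These are statements 2.9–2.11 of [D].

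**Credit for the remaining ingredients.** The plan of using $k+1$ functions, the chain-rule estimate and the final compactness argument are as in [D]. Telescoping the Poisson-bracket inequality goes back to Entov, Polterovich and Zapolsky [EPZ]. Grouping disjointly supported functions in such estimates also appears in Polterovich [P].

The geometry behind Step 1 is classical, although the proof does not use this description. The function $s_j$ is the $\ell^\infty$-distance to the codimension-$j$ skeleton of a cubical grid. The components $V$ are the open stars of its barycentric subdivision, a standard cover in dimension theory.

## 4. A complement: the growth rate in $k$

Dickstein shows that, when $\dim M>0$, any bound of the form $f(k)\sqrt{pb(F)}$ for the radius of a non-displaceable thick fiber, with $f>0$, must have $f(k)\ge c\sqrt k$ for some $c>0$. He asks whether the rate $k^{3/2}$ is optimal [D, Theorem 1.14 and Remark 1.15]. It is not optimal when $\zeta$ has the additional property

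- **(S)** $\zeta(\varphi\circ G)=\varphi(\zeta(G))$ for all $G\in C(M)$ and all continuous $\varphi\colon\mathbb R\to\mathbb R$.

The Entov–Polterovich quasi-state associated with a field factor of quantum homology, for example on $\mathbb CP^n$, satisfies (A1)–(A4) by [EP, EPZ]. It also satisfies (S). Mak, Sun and Varolgunes show this for smooth functions in the proof of [MSV, Corollary 1.10], and the general case follows by uniform approximation. For these manifolds, the next result shows that the lower bound $c\sqrt k$ is sharp up to a logarithm.

**Proposition 2.** *If $\zeta$ also satisfies (S), then Theorem 1 holds with*
$$R=4C\lceil\log_2k\rceil\sqrt k\,\sqrt{pb(F)} .$$

*Proof.* Keep $\kappa=C\sqrt{pb(F)}$ and write $x_+=\max(x,0)$. The class $\mathcal L=\{u\circ F: u\text{ short}\}$ is closed under taking maxima.

By (S), $\zeta(G+c)=\zeta(G)+c$ for constants $c$. Together with (A2), this makes $\zeta$ continuous in the uniform norm. So (A3), (1) and mollification give
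$$\zeta(H)\le\zeta(G)+\zeta(H-G)+\kappa\qquad(G,H\in\mathcal L). \tag{3}$$
Exchange $G$ and $H$ in (3), and note that $\zeta(G-H)=-\zeta(H-G)$ by (S). This yields $\zeta(H-G)\le\zeta(H)-\zeta(G)+\kappa$. Now apply (3) to $G$ and $\max(G,H)=G+(H-G)_+$, and use (S) again:
$$\zeta(\max(G,H))\le\zeta(G)+\big(\zeta(H-G)\big)_++\kappa\le\max\big(\zeta(G),\zeta(H)\big)+2\kappa .$$

The functions $|F_i-\zeta(F_i)|$ belong to $\mathcal L$ and have $\zeta$-value $0$ by (S). Their maximum $r$ can be formed in $\lceil\log_2k\rceil$ rounds of pairwise maxima. Therefore
$$\rho:=\zeta(r)\le2\kappa\lceil\log_2k\rceil .$$

Every open neighborhood of $X=\{r\le\rho\}$ contains the support of $(\rho+\eta-r)_+$ for some $\eta>0$. By (S), this function has $\zeta$-value $\eta$. So $X$ is pseudoheavy, and in particular nonempty. The set $F(X)$ lies in a cube of side $2\rho$, whose diameter is $2\rho\sqrt k\le R$. Any $y_0\in F(X)$ then has the required property. $\qquad\blacksquare$

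Whether the rate $k^{3/2}$ is optimal under (A1)–(A4) alone is not settled here.
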